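\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ww}{\mathbf{w}}

\begin{document}

\title[Toroidal surgeries at distance three]{Toroidal surgeries at distance three on hyperbolic knots in the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic knot in the $3$-sphere is known to have at most four toroidal slopes, and is conjectured to have at most three.
We study two integral toroidal slopes at distance three.
If one of them comes from a twice-punctured torus, we show that one of the two integers between them yields an atoroidal Seifert fibered manifold.
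Hence the conjecture holds whenever the smallest or the largest toroidal slope comes from a twice-punctured torus, and it holds for all knots of genus one.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a hyperbolic knot in $S^3$ with exterior $M$.
For a slope $\alpha\in\mathbf{Q}\cup\{1/0\}$, write $K(\alpha)=M\cup V_\alpha$ for the result of $\alpha$-surgery.
The slope is \textit{toroidal\/} if $K(\alpha)$ contains an incompressible torus.
Its \textit{hitting number\/} is then the least number of meridian disks in which such a torus meets $V_\alpha$.
The distance between two integral slopes is $\Delta(\alpha,\beta)=|\alpha-\beta|$.

Toroidal slopes are integral or half-integral \cite{GL}.
Building on work of Gordon \cite{G}, Teragaito \cite{T1} proved that two integral toroidal slopes have distance at most four unless $K$ is the figure-eight knot.
He deduced that there are at most five toroidal slopes.
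Gordon and Wu \cite{GW} then classified all pairs of toroidal slopes at distance at least four.
They concluded that there are at most four toroidal slopes, and that if there are four, then these are consecutive integers \cite[Corollary 24.5]{GW}.
Eudave-Mu\~{n}oz \cite{EM} conjectured that there are at most three.
This is true for the knots in Dunfield's census \cite{D}, although $27$ other manifolds in that census have four toroidal fillings.

What remains is thus a problem about distance three, which the classification in \cite{GW} does not reach.
We solve it when one of the two tori has at most two punctures.
No assumption is made on the other torus.

\begin{theorem}\label{main}
Let $K$ be a hyperbolic knot in $S^3$, and let $\alpha,\beta$ be integral toroidal slopes with $\Delta(\alpha,\beta)=3$.
If one of them has hitting number at most two, then one of the two integers between $\alpha$ and $\beta$ yields an atoroidal Seifert fibered manifold.
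\end{theorem}

\begin{corollary}\label{cor1}
If the smallest or the largest toroidal slope of a hyperbolic knot in $S^3$ has hitting number at most two, then the knot has at most three toroidal slopes.
\end{corollary}

\begin{proof}
By \cite{GW}, a knot with more than three toroidal slopes has exactly four, and they are consecutive integers. Apply Theorem \ref{main} to the outer two.
\end{proof}

The bound is attained by the infinitely many knots of \cite{T3}.
They have three consecutive toroidal slopes, and one of the outer two has hitting number two.

\begin{corollary}\label{cor2}
A hyperbolic knot of genus one has at most three toroidal slopes.
\end{corollary}

\begin{proof}
Its integral toroidal slopes lie in $\{0,\pm1,\pm2,\pm4\}$ \cite{T2}.
So if there are four, then an outer one is $\pm2$, and it suffices to see that this slope has hitting number $t=2$.
The surgered manifold is irreducible \cite{BZ}.
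Intersect a $t$-punctured torus of this slope with a genus one Seifert surface.
On the latter we get $t$ arcs in at most three parallel families, and the two ends of a family carry the same labels in opposite orders.
Hence the middle of each family is an $S$-cycle, and these have disjoint label pairs.
If $t\ge4$, then there is an extended $S$-cycle, or $t=4$ with two such $S$-cycles, or $t=6$ with three.
Each is excluded by \cite[Lemma 2.7]{T1}.
\end{proof}

We do not prove the whole conjecture.
A counterexample would have toroidal slopes $n,n+1,n+2,n+3$, where both $n$ and $n+3$ have hitting number at least four. That case remains open.

The proof starts from the usual pair of intersection graphs.
Its main point is that their faces form a genus two Heegaard diagram of $S^3$, to which the wave theorem of Homma, Ochiai and Takahashi \cite{HOT} applies.
Waves have been used for other surgery problems in \cite{B,LMP}.
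For fillings of the three-chain link, Seifert slopes between two toroidal slopes can be seen in the tables of Martelli and Petronio \cite{MP}.

Section \ref{prelim} describes the faces by interval exchanges, and Section \ref{heegaard} introduces the Heegaard diagrams.
Section \ref{generic} rules out the generic configuration.
Sections \ref{empty} and \ref{noloop} treat the degenerate ones, where the Seifert surgeries appear.
We close with two questions.

\section{Preliminaries}\label{prelim}

Fix $K,\alpha,\beta$ as in Theorem \ref{main}, where $\alpha$ has hitting number at most two, and put $\varepsilon=(\beta-\alpha)/3$.
Every sphere or torus in $K(\alpha)$ or $K(\beta)$ separates.
Otherwise that slope is $0$ and $K$ has genus one \cite{Ga}, but then $\pm3$ is not toroidal \cite{T2}.

Let $\widehat S\subset K(\alpha)$ be an incompressible torus meeting $V_\alpha$ in two meridian disks.
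Let $\widehat T\subset K(\beta)$ be a reducing sphere if there is one, and an incompressible torus otherwise.
Choose it to minimize the number $t$ of meridian disks in $\widehat T\cap V_\beta$.
Then $t$ is even, and $t\ge4$ if $\widehat T$ is a sphere.
The surfaces $S=\widehat S\cap M$ and $T=\widehat T\cap M$ are incompressible and boundary-incompressible.
Arrange that their boundaries meet minimally, and that no circle of $S\cap T$ bounds a disk in either.
The arcs of $S\cap T$ are the edges of graphs $G_S\subset\widehat S$ and $G_T\subset\widehat T$ without trivial loops.
An edge joins vertices of the same sign in exactly one of the graphs. This is the parity rule \cite{CGLS}.

The surface $S$ cuts $M$ into a \textit{black\/} side $\cB$ and a \textit{white\/} side $\cW$.
It cuts $\partial M$ into annuli $H_b$ and $H_w$.
The arcs of $\partial T$ in these annuli are \textit{corners}.
Number the points of $\partial T$ on the two components of $\partial S$ as $P_k$ and $Q_k$, $k\in\Z/3t$, in order, so that
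\[
\text{the black corners are } P_kQ_k,\qquad \text{the white corners are } Q_kP_{k+t}.
\]

By \cite[Lemma 5.2]{G}, $G_S$ consists of $p$ parallel loops at each vertex and four families $A,B,C,D$ of parallel edges joining the two vertices, any of which may be empty.
Explicitly, $\Z/3t$ is divided, starting from $0$, into consecutive intervals
\[
A,\ B,\ L,\ C,\ D,\ L'\qquad\text{of sizes}\qquad a,\ b,\ p,\ c,\ d,\ p.
\]
Let $\delta$ take the values $b,-a,0,d,-c,0$ on them.
For some $s\in\Z/3t$, the edges are
\[
P_kQ_{k+s+\delta(k)}\quad(k\notin L\cup L'),\qquad
P_kP_{k^*},\ \ Q_{k+s}Q_{k^*+s}\quad(k\in L),
\]
where $k^*=a+b-1-k$.
By the parity rule, $s+\delta(k)$ is even for $k\notin L\cup L'$, and $a+b$ is even if $p>0$.

\begin{lemma}\label{bounds}
We may assume that $a,b,c,d\le t$, that $p\le t/2+1$, and that $p<t$.
\end{lemma}

\begin{proof}
For a torus with $t\ge4$ this is \cite[Lemma 2.8]{T1}; see also \cite[Lemma 2.3]{GW}.
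The proof there uses the minimality of $t$ and the irreducibility of $K(\beta)$, but not the value of the distance.
For a sphere, the bound on $p$ is in \cite{W}, and $t$ parallel edges in one of $A,B,C,D$ would make $K$ cabled \cite{GLi}.

Let $t=2$. Then $G_T$ has $3-p$ loops at each vertex.
Since Theorem \ref{main} is symmetric in the two slopes, we may assume that $p\le1$.
Among three edges of one of $A,B,C,D$, two would be parallel loops in $G_T$, contrary to \cite[Lemma 2.1]{G}.
\end{proof}

Under this normalization we shall prove that $K(\alpha+\varepsilon)$ is an atoroidal Seifert fibered manifold.

The components of $T\cap\cB$ and $T\cap\cW$ are the black and white \textit{faces}. They are incompressible.
A boundary component of a face is called a \textit{curve\/} if it has corners, and their number is its \textit{length}.
Let $F_b$ and $F_w$ count the black and white disk faces.

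\begin{lemma}\label{count}
We have $F_b+F_w\ge2t$ and $t/2\le F_b,F_w\le3t/2$.
Either all curves bound disk faces of length three, or some color has at least $t$ disk faces including a bigon.
Both $\cB$ and $\cW$ are genus two handlebodies.
\end{lemma}

\begin{proof}
The graph $G_T$ has $t$ vertices and $3t$ edges, and $\chi(\widehat T)\ge0$. Hence $F_b+F_w\ge2t$.
Each color has $3t$ corners, and a disk face has length at least two. This gives the remaining numerical statements.
Each side is irreducible and atoroidal with compressible genus two boundary, so it is a handlebody.
\end{proof}

The corners cut the core of $H_b$, and that of $H_w$, into arcs which we call \textit{gaps}.
The boundary-incompressibility of $T$ gives the following.

\begin{lemma}\label{gap}
No gap is homotopic, fixing its ends, into a face. \qed
\end{lemma}

Say that black has \textit{shift\/} $s$ and white has shift $s+t$.
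To the color with shift $u$ we attach the permutation
\[
\varphi_u(k)=k+\delta(k)+u
\]
of $\Z/3t$. An orbit is \textit{even\/} or \textit{odd\/} according to the number of its points in $L\cup L'$.

\begin{lemma}\label{orbit}
The non-separating curves of a color correspond to its even orbits, and a curve of length $n$ corresponds to an orbit of period $n$.
The separating curves correspond to pairs of odd orbits, and a curve of length $2n$ corresponds to two orbits of period $n$.
\end{lemma}

\begin{proof}
Following an edge and then a corner permutes the points $P_k,Q_k$. The cycles of this permutation are the oriented curves.
It commutes with the involution $P_k\leftrightarrow Q_{k^*+s}$, and induces $\varphi_u$ on the quotient.
A cycle is invariant under the involution exactly when its image is odd.
The involution extends to the hyperelliptic involution of the boundary of either side.
Up to isotopy, this reverses every non-separating curve, and preserves every separating curve together with its orientation and its sides.
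\end{proof}

A fixed point outside $L\cup L'$ gives a curve of length one, which bounds no disk face.
So the number of disk faces is at most the number of the other orbits, with odd orbits counted as $1/2$.
\textit{When equality holds, all the curves so counted bound disk faces.} We use this repeatedly.

The description has some symmetry. We may interchange the pairs $(A,B)$ and $(C,D)$.
We may also reverse the numbering, which interchanges $A$ with $B$ and $C$ with $D$, negates the shifts, and exchanges the names of the colors.
If $p=0$, we may permute the non-empty families cyclically.

\begin{lemma}\label{three}
Divide a cyclic group into consecutive intervals $I_1,I_2,I_3$ of sizes $x\ge0$ and $y,z>0$.
Translate them by $\eta$, $\eta+z$, $\eta-y$ respectively, where $0\le\eta\le x$.
The number of orbits other than fixed points is at most $\eta$ if $\eta\ge y$, and at most
$\max\{\eta,\gcd(\eta+z,y-\eta)\}$ if $\eta<y$.
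\end{lemma}

\begin{proof}
A non-trivial orbit meeting $I_1$ contains one of its last $\eta$ points.
If $\eta\ge y$, every non-trivial orbit meets $I_1$.
Otherwise, an orbit missing $I_1$ is an orbit of the rotation by $\eta+z$ on $I_2\cup I_3=\Z/(y+z)$ which misses the last $\eta$ points of $I_2$.
This rotation has $h=\gcd(\eta+z,y-\eta)$ orbits, and $\min\{\eta,h\}$ of them meet those points.
\end{proof}

\section{Heegaard diagrams}\label{heegaard}

In each of $S^3$ and $K(\alpha+\varepsilon)$, the attached solid torus identifies $H_w$ with $H_b$.
So $\cB\cup\cW$ is a genus two Heegaard splitting of each. Denote the Heegaard surface by $\Sigma$.

Draw $H_b$ as $(\mathbf{R}/3t\Z)\times[0,1]$ with the black corners vertical.
Follow a black corner and a white corner from $P_k$ to $P_{k+t}$. Three such paths make up $\beta$.
Hence closing one of them along $\partial S$ with displacement $-t$ gives the meridian, and closing it with displacement $2t$ gives the slope $\alpha+\varepsilon$.
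Therefore
\begin{equation}\label{slant}
\text{a white corner has horizontal displacement }
\begin{cases} t&\text{in } S^3,\\ -2t&\text{in } K(\alpha+\varepsilon).\end{cases}
\end{equation}
Contract each edge to a point. It becomes a transverse crossing of a black and a white curve.
The diagram has no bigons, so the black and white curves meet minimally.

Suppose that the parameters $p,a,b,c,d,s,t$ have a common divisor $j$.
Dividing by $j$ gives a \textit{reduced pattern}, which need not obey the parity rule.
Each of its non-separating curves stands for $j$ parallel curves of the original pattern.

Consider a genus two Heegaard diagram whose curves meet minimally.
Cutting along one pair of meridians turns the other pair into the edges of a \textit{Whitehead graph\/} with four vertices.
Call such a graph \textit{$2$-connected\/} if it is connected and stays connected when any one vertex is removed.
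A diagram that is standard or has a wave has a Whitehead graph that is not $2$-connected.
So the main theorem of \cite{HOT} gives the following.

\begin{theorem}\label{wave}
The two Whitehead graphs of a genus two Heegaard diagram of $S^3$ are not both $2$-connected.
\end{theorem}

We also use a homological obstruction.

\begin{lemma}\label{mod2}
In the diagram of $S^3$, a non-separating meridian of $\cB$ is not homologous mod $2$ to a sum of meridians of $\cW$.
In a reduced pattern with $t=2$, the sum of all black and white curves is zero mod $2$.
\end{lemma}

\begin{proof}
The first statement holds because $H_1(S^3;\Z/2)=0$.
In the sum of all curves the edges cancel, and by \eqref{slant} the corners add up to $t$ times the core of $H_b$.
\end{proof}

\begin{lemma}\label{klein}
It is impossible that $s=0$, $a=b=t$, $c=d>0$, and all curves with an edge in $C$ bound disk faces.
\end{lemma}

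\begin{proof}
For $k\in C$, the edges $P_kQ_{k+c}$ and $P_{k+c}Q_k$ lie on a black bigon.
The white curve through them is obtained by replacing the corner $Q_jP_j$, for $j=k$ and $j=k+c$, with the path $Q_jP_{j+t}Q_{j+2t}P_j$.
The two replacements change the homology class by the same amount, since their edges are parallel edges of $A$.
This contradicts Lemma \ref{mod2}.
\end{proof}

The last two lemmas of this section produce the Seifert surgery.

\begin{lemma}\label{seifert}
Suppose that, in the diagram of $K(\alpha+\varepsilon)$, attaching a $2$-handle to $\cW$ along a non-separating meridian of $\cB$ gives a manifold $N$ with $\pi_1N\cong\langle v,y\mid v^3=y^n\rangle$.
Then $K(\alpha+\varepsilon)$ is an atoroidal Seifert fibered manifold.
\end{lemma}

\begin{proof}
If $n\ne0$, then $N$ is Seifert fibered over the disk with at most two exceptional fibers.
If $n=0$, it is the connected sum of a solid torus and a lens space.
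So its Dehn filling $K(\alpha+\varepsilon)$ is Seifert fibered over $S^2$ with at most three exceptional fibers, or is a connected sum of two lens spaces.
No surgery on a hyperbolic knot gives the latter \cite{Gr}.
In the former, an incompressible torus would be a fiber of a torus bundle.
Then $K$ would be fibered of genus one \cite{Ga}, and so the figure-eight knot.
But the toroidal slopes of that knot are $0,\pm4$.
\end{proof}

\begin{lemma}\label{bigons}
Suppose that a black curve and a white curve, both of length two and both bounding disks in their sides, share an edge $P_kQ_{k'}$ with $0<k'-k<2t$.
Then $K(\alpha+\varepsilon)$ is an atoroidal Seifert fibered manifold.
\end{lemma}

\begin{proof}
The black corners lie at $k$ and $k'$.
In the diagram of $K(\alpha+\varepsilon)$, the white corners run from $k'$ to $k'-2t$ and from $k+2t$ to $k$.
Each crosses one black corner.
Together with the shared edge, this gives three crossings, all of the same sign.
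A neighborhood of the two curves is then a three-holed torus whose boundary circles are quadrilaterals.
Its complement in $\Sigma$ has Euler characteristic one, so it includes a disk.
Thus, when $\cW$ is cut along the white disk, two of the three arcs of the black curve are parallel.
So the black curve reads $(xy^m)^2xy^{m'}=v^3y^{m'-m}$ in $\pi_1\cW=\langle x,y\rangle$, where $v=xy^m$.
Apply Lemma \ref{seifert}.
\end{proof}

\section{The generic case}\label{generic}

In this section $p,a,b,c,d$ are all positive, and we work in the diagram of $S^3$.
The faces of $G_S$ are bigons and four triangles, so $S\cap T$ has no circles.

A \textit{class\/} is a maximal family of parallel curves of one color.
Cut $\Sigma$ along the curves of one color and discard the annuli between parallel curves. Call the remaining components \textit{pieces}.
After parallel gaps are amalgamated, the gaps cut the pieces into four hexagons, one for each triangle of $G_S$.
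In particular, a piece that is a pair of pants either has gaps joining every two of its boundary circles, or has a gap joining one circle to itself.

A color is \textit{complete\/} if it has two classes of non-separating curves bounding disk faces.
Then its disk faces cut its side into balls, and it has no other faces.
If it is not complete, cutting along the disk faces leaves a solid torus $Y$, with one or two copies of disk faces on $\partial Y$.
We call these copies \textit{spots}.
The faces in $Y$ are annuli, and their \textit{annular\/} boundary curves have a common slope $\gamma$ on $\partial Y$.

\begin{lemma}\label{annuli}
No gap in a piece has both ends on annular curves.
If $Y$ contains exactly one class of annular curves, then $\gamma$ runs at least twice along $Y$.
\end{lemma}

\begin{proof}
An outermost annular face is parallel to an annulus $R\subset\partial Y$ with no annular curve in its interior.
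By Lemma \ref{gap}, no gap in $R$ has both ends on $\partial R$. Hence $R$ contains a spot.
If there is one annular class, then $R$ contains all spots, and the first statement follows.
If, moreover, $\gamma$ were longitudinal, there would be a second annulus like $R$, containing no spot.
If there are two annular classes, the pieces are two pairs of pants with the same boundary lengths.
So the first statement for one of them implies it for the other.
\end{proof}

For an incomplete color, let $k$ and $\ell$ be the number and the length of its non-separating disk faces.

\begin{lemma}\label{nosep}
If an incomplete color has no separating disk face, then $\ell\ge4$, and each annular class has fewer than $t$ curves.
\end{lemma}

\begin{proof}
All six families of edges are used, so the lengths of the classes add up to at least six.
With no annular class, $\ell\ge6$.
With one, Lemma \ref{annuli} shows that some gap has both ends on spots. So $\ell$ exceeds the length of that class, and $\ell\ge4$.
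With two, each pair of pants has a gap from its spot to itself, and again $\ell\ge4$.

Since $k\ge t/2$, an annular class with $t$ curves would force $\ell=4$, would have length one, and would be the only annular class.
The lengths would then add up to five.
\end{proof}

\begin{lemma}\label{sep}
Suppose that an incomplete color has $k'>0$ separating disk faces, of length $2m$, and has $k''$ annular curves.
Then $m\ge3$, $k>0$, $\ell\ge4$ and $2k'+k''<t$.
\end{lemma}

\begin{proof}
Let $V$ be a one-holed torus cut off by the separating class and containing no boundary of a disk face in its interior.
If $V$ contains no annular curve, it has three non-parallel gaps, so $m\ge3$.
Otherwise, by Lemma \ref{annuli}, it has a gap parallel to $\gamma$. Hence $m$ exceeds the length $\ell''$ of the annular curves.

Suppose that $\ell''=1$. By symmetry, the edges of the annular curves form the family $B$.
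Then $B$ is fixed, so the shift is $a$.
The two triangles adjacent to $B$ lie in $V$, so a separating curve passes through $P_{-1}$. Hence
\begin{equation}\label{per}
\text{the orbit } -1\mapsto a-1\mapsto 2a+b-1\mapsto\cdots\ \text{ has period } m .
\end{equation}

If $m=2$, then $\ell''=1$, and \eqref{per} gives $a=b=t$.
The color then has at most $p+\gcd(c,d)\le t/2$ disk faces.
By Lemma \ref{count} equality holds, $c=d$, and the other color consists of bigons.
The other shift is $0$, since shift $2t$ would fix $A$.
This contradicts Lemma \ref{klein}. So $m\ge3$.

If $k=0$, then $k'\ge t/2$, so the separating class has length six and is the only class.
But it would use two loops and, by Lemma \ref{orbit}, at least two edges from each of $A,B,C,D$.
So $k>0$.
The piece outside $V$ is a pair of pants on the boundary of a ball.
By Lemma \ref{gap} it has gaps of all three types, so $\ell\ge m+1\ge4$. Now
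\[
3t\ge4k+6k'+k''\ge2t+2k'+k''.
\]

Suppose that $2k'+k''=t$.
Then $k+k'=t/2$, $m=3$, $\ell''=1$ and $b=k''=2k<t$. Also the other color consists of bigons.
Its loops lie on bigons, so its shift is $0$ or $3t/2$.
If it is $0$, then $a=t$, and the bigons force $b=a$, a contradiction.
If it is $3t/2$, then $a=t/2$, and the bigons force $c=b$ and $d=a$.
By \eqref{per}, $3a+b+\delta\equiv0\pmod{3t}$ for some $\delta\in\{0,d,-c\}$.
This is impossible for $0<b<t$.
\end{proof}

So an incomplete color has at most $3t/4$ disk faces. By Lemma \ref{count}, at most one color is incomplete.

We now choose \textit{principal\/} classes among the non-separating classes bounding disk faces.
For a complete color take two, omitting the one with fewest curves if there are three.
For an incomplete color take the only one. Fix a \textit{principal curve\/} in each principal class.

\begin{lemma}\label{window}
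Every gap in a piece of one color is parallel to an arc of a principal curve of the other color.
Conversely, every such arc in a piece is parallel to a gap.
\end{lemma}

\begin{proof}
By \eqref{slant}, the strip between two adjacent corners of one color is crossed by $t$ consecutive corners of the other, in arcs parallel to the gap.
All arcs arise in this way.
So it suffices to show that any $t$ consecutive corners of a color include one from a principal class.

For a complete color, the omitted class has fewer than $t$ curves.
Indeed, it has at most $t/2$ if it is non-separating, and at most $p$ if it is separating.
By Lemma \ref{gap}, no gap in a piece joins this class to itself.

For an incomplete color, follow the core of $H_b$ between two passages through the principal class.
By Lemmas \ref{gap} and \ref{annuli}, it crosses at most one annular class, once, and it crosses the separating class at most twice.
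Now apply Lemmas \ref{nosep} and \ref{sep}.
\end{proof}

\begin{lemma}\label{complete}
Cut $\Sigma$ along the principal curves of a complete color.
The principal curves of the other color form a $2$-connected graph.
\end{lemma}

\begin{proof}
By Lemma \ref{gap}, no gap joins a boundary circle of a piece to itself.
If there are only two classes, Lemma \ref{window} shows that the graph triangulates the sphere without loops, after parallel edges are amalgamated. So it is $2$-connected.
If there are three, the pieces are pairs of pants with gaps of all three types.
They split the four vertices into two pairs.
Each pair is joined by an edge, and each vertex is joined to the other pair. Again the graph is $2$-connected.
\end{proof}

\begin{proposition}\label{propgeneric}
The generic case is impossible.
\end{proposition}

\begin{proof}
If both colors are complete, Lemma \ref{complete} contradicts Theorem \ref{wave}.
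So assume that black is complete, with principal curves $\bb_1,\bb_2$, and that white is incomplete, with principal curve $\ww_1$.
Choose a meridian $\ww_2$ of $Y$, disjoint from the spots, which meets $\bb_1\cup\bb_2$ minimally.
By Lemma \ref{complete} and Theorem \ref{wave}, it suffices to show that the Whitehead graph $\Gamma$ with vertices $\ww_1^\pm,\ww_2^\pm$ is $2$-connected.

Call the components of $\bb_1\cup\bb_2$ in $\partial Y$, outside the spots, \textit{arcs}.
No arc with both ends on one spot is homotopic in $Y$ into that spot.
Indeed, such an arc either is parallel to a gap, or crosses the only annular class exactly once.
So the claim follows from Lemmas \ref{gap} and \ref{annuli}. In particular, such an arc meets $\ww_2$.

First suppose that white has a separating disk face, so that $Y$ has one spot.
The pair of pants outside $Y$ gives an edge $\ww_1^+\ww_1^-$.
Every arc meets $\ww_2$, so each vertex of $\Gamma$ is joined to the other pair.
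It remains to find an arc meeting $\ww_2$ twice, which gives an edge $\ww_2^+\ww_2^-$.
If there are annular curves, take an arc parallel to $\gamma$.
If there are none, there are three non-parallel arcs, and the intersection number of one of them with $\ww_2$ is the sum of those of the other two.

Next suppose that there is no separating disk face, so that the spots are $\ww_1^\pm$.
Assume that $\Gamma$ is not $2$-connected.
Then there are distinct vertices $v,v'$ such that every edge at $v'$ ends at $v$.
For any such pair, $v=\ww_2^\pm$ and $v'=\ww_1^\pm$ is impossible, since sliding $\ww_2$ across the spot would reduce its intersection with $\bb_1\cup\bb_2$.
Also, $\Gamma$ has no loop at $\ww_1^\pm$.
In the remaining cases, compare the degrees of $\ww_i^+$ and $\ww_i^-$, which are equal.
We find that every arc runs from $\ww_1^+$ to $\ww_1^-$, and crosses $\ww_2$ at most once and always in the same direction.

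By Lemma \ref{window}, no gap joins a spot to itself.
This is impossible if there are no annular classes, or if there are two.
So there is one, and each hexagon has one side on each spot and one on an annular curve.
Then two gaps from $\ww_1^+$ to $\ww_1^-$, together with arcs in the spots, form a curve of slope $\gamma$.
Its algebraic intersection number with $\ww_2$ is $0$ or $\pm1$. This contradicts Lemma \ref{annuli}.
\end{proof}

\section{The case that one of $A,B,C,D$ is empty}\label{empty}

We may assume that $d=0$.

\begin{lemma}\label{rotation}
Both $a$ and $b$ may be assumed positive.
\end{lemma}

\begin{proof}
Otherwise, by symmetry, $b=d=0$. Then $p>0$, and $\varphi_u$ is the rotation by $u$.
A color has at most $p$ disk faces if $u=0$, and at most $\gcd(u,3t)$ in general.
By Lemma \ref{count}, the shifts are $\{t,2t\}$ or $\{3t/2,\pm t/2\}$, and all orbits are even and give disk faces.

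In the first case $L'$ is a translate of $L$ by $\pm t$. So $p+a$ or $p+c$ equals $2t$, contrary to Lemma \ref{bounds}.
In the second case $p+a=p+c=3t/2$. As $a$ is even, Lemma \ref{bounds} gives $p=t/2$ and $a=c=t$.
Divide by $t/2$. In the reduced pattern, one color has two parallel bigons and a third bigon, and the other has a single curve.
By Lemma \ref{mod2} the last two curves are homologous mod $2$, which contradicts the same lemma.
\end{proof}

Put $J=L\cup C\cup L'$. Its size is $g=3t-a-b\ge t$.
The map $\varphi_u$ translates $J,A,B$ by $u,u+b,u-a$ respectively, so Lemma \ref{three} applies.

\subsection{Some color has shift $0$}\label{zero}

We may assume that $s=0$ and that white has shift $t$.
Then $a$ and $b$ are even, and
\[
F_b\le p+h,\qquad\text{where } h=\gcd(a,b).
\]

\begin{lemma}\label{twocases}
We have $b=t$, and either $a=t$, or $a=t/2\le p$.
In both cases every curve of length at least two bounds a disk face.
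\end{lemma}

\begin{proof}
If $a+b\le t$, then $\varphi_t^3$ agrees with $\varphi_0$ on $A\cup B$.
So $F_w\le h+(t-a-b)$, and $F_b+F_w\le p+t<2t$.
Hence $a+b>t$.
Lemma \ref{three} with $I_1=B$ gives $F_w\le\max\{t-a,\gcd(t,b)\}$.
Since $p+h+t-a<2t$, we get $p+h+\gcd(t,b)\ge2t$.
If $b<t$, the left side is at most $(t/2+1)+(t-2)+t/2$. Thus $b=t$.

Now $\varphi_t$ interchanges $A$ with the middle $a$ points of $J$.
If $a=t$, then $B$ is fixed, so $F_w\le c+p=t-p$ and $F_b\le p+t$. Equality holds by Lemma \ref{count}.

If $a<t$, the remaining points form $\gcd(t-a,t)=h$ orbits.
So $2t\le p+a+2h\le p+t+h$, and $h\ge t-p\ge t/2-1$.
As $h$ is an even proper divisor of $t$, either $h=a=t/2$, or $(t,h,a,p,c)=(6,2,4,4,0)$.
In the latter case the orbits of period two are odd, so $F_b+F_w\le6+4<2t$.
In the former, $p\ge t/2$, and $2p-t$ of the orbits of period two are odd.
So $F_w\le 3t/2-p$ and $F_b\le p+t/2$, and again equality holds.
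\end{proof}

If $c>0$, the middle edges of $A$ and $C$ lie on white bigons.
There is a substitute when $c=0$.

\begin{lemma}\label{czero}
If $c=0$, then $\cW$ has a meridian disk whose boundary has two corners, a middle edge of $A$, and an arc across the annular face $Z$ of $G_S$.
\end{lemma}

\begin{proof}
The two loops on $\partial Z$ lie on a separating black bigon.
Together with the two middle edges of $A$, they also lie on a separating white disk face of length four.
These disks cut off solid tori $Y_b$ and $Y_w$ with $Y_b\cap Y_w=Z$.
The core of $Z$ runs at least twice along $Y_b$, because $S$ is incompressible and boundary-incompressible.
It runs at least once along $Y_w$.
If it ran more than once, $Y_b\cup Y_w$ would be Seifert fibered over the disk with two exceptional fibers, with fibers essential in $M$.
This is impossible because $M$ is hyperbolic.
So a meridian of $Y_w$ crosses $Z$ once, and it has the required form.
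\end{proof}

\begin{proposition}\label{propzero}
If some color has shift $0$, then $K(\alpha+\varepsilon)$ is an atoroidal Seifert fibered manifold.
\end{proposition}

\begin{proof}
If $a=t$, every edge $P_kQ_{k+t}$ of $A$ lies on a black bigon, and Lemma \ref{bigons} applies.

Let $a=t/2$. Divide $\Z/3t$ into six intervals of size $t/2$, and number their midpoints $0,\dots,5$.
Thus $0\in A$, $1,2\in B$, $3\in L$ and $5\in L'$, while $4$ is the middle of $C$.
The curves through these midpoints are parallel to boundaries of disk faces, or are given by Lemma \ref{czero}. They use the edges
\[
P_0Q_2,\quad P_1Q_0,\quad P_2Q_1,\quad P_3P_5,\quad Q_3Q_5,\quad P_4Q_4,
\]
and the white corners are now $Q_kP_{k+2}$.

There is a black trigon with corners $0,2,1$, in this order.
There is a white bigon whose corners start at $Q_2,Q_4$.
There is also a white curve of length four, which runs forward along the corners starting at $Q_0,Q_1,Q_5$, and backward along the one starting at $Q_3$.
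Let $x,y$ be the generators of $\pi_1\cW$ dual to these two white disks.

In the diagram of $K(\alpha+\varepsilon)$, the black corner $j$ crosses the white corners starting at $Q_{j+1},\dots,Q_{j+4}$ in turn, the last at a shared edge.
So the trigon reads
\[
(yxy^{-1}x)(y^{-1}xyy)(xy^{-1}xy).
\]
With $z=xy^{-1}$, this is conjugate to $y^3z^3y^3z^2$.
Put $v=y^3z^2$. The relation becomes $z=v^{-2}$, and the group becomes $\langle v,y\mid y^3=v^5\rangle$.
Apply Lemma \ref{seifert}.
\end{proof}

\subsection{Neither color has shift $0$}

If $p=0$, then $a=b=c=t$, and a fixed family can be renamed $C$.
So in that case we also assume that neither color has a fixed point.

\begin{lemma}\label{bigontype}
After a symmetry, some color has at least $t$ disk faces and has shift $(3t-b)/2$.
\end{lemma}

\begin{proof}
Suppose that all orbits of some $\varphi_u$ have period three.
The suspension of $\varphi_u$ is a genus two translation surface with one singular point.
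Its periodic orbits form one cylinder, or two cylinders of different circumferences (see \cite{HL}).
So there is one cylinder, which means that $a=b=g=t$ and $t$ divides $u$.
But then $\varphi_u$ has a fixed point.

Hence, by Lemma \ref{count}, some color has at least $t$ disk faces and an orbit of period two. Let $u$ be its shift.
If this orbit meets $A$ and $B$, then $u=(a-b)/2$, and we may assume that $a>b$.
Lemma \ref{three} allows at most $(a+b)/2<t$ disk faces, a contradiction.

If the orbit lies in $J$, then $u=3t/2$ and $a+b<3t/2$.
The points of $A$ do not have period two, so this color has fewer than $3t/2$ disk faces.
We may take the other shift to be $t/2$.
By Lemma \ref{three}, the other color has at most $\max\{t/2,a-t/2\}=t/2$ disk faces, contradicting Lemma \ref{count}.

So, by symmetry, the orbit meets $A$ and $J$. This gives $u=(3t-b)/2$.
\end{proof}

Let $F$ be the number of disk faces of this color, and $F'$ that of the other. Put
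\[
\eta=(t-b)/2,\qquad \theta=\eta+b=t-\eta,\qquad r=(g-a)/2=t-a+\eta.
\]
Divide $J$ into intervals $J_1,J_0,J_2$ of sizes $r,a,r$.
Then $\varphi_u$ interchanges $A$ and $J_0$, and acts on $B\cup J_1\cup J_2$ as the rotation by $r$ on $\Z/(b+2r)$. Hence
\begin{equation}\label{Fbound}
t\le F\le a+\min\{r,b\}.
\end{equation}
The other shift is $u-t=\eta$ or $u+t\equiv-\theta$.

\begin{proposition}\label{propminus}
If the other shift is $\eta$, then $K(\alpha+\varepsilon)$ is an atoroidal Seifert fibered manifold.
\end{proposition}

\begin{proof}
Here $\eta>0$, and Lemma \ref{three} gives $F'\le\max\{\eta,a-\eta\}$.
By \eqref{Fbound}, $F+F'\le\max\{2t-b,t+a\}$.
So $a=t$, and all orbits of both colors are even and give disk faces.

The color with shift $\eta$ is black. It has bigons with edges in $A$ and $B$, since $2\eta+b-a=0$.
Every edge of $A$ lies on a white bigon, and has the form $P_kQ_{k+\theta}$ with $0<\theta<2t$.
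Apply Lemma \ref{bigons}.
\end{proof}

\begin{lemma}\label{plus}
The other shift is not $-\theta$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $u$ is the black shift, and the white permutation translates $A$ by $-\eta$.
By \eqref{Fbound}, $\eta\le a$.
Apply Lemma \ref{three} to the reversed circle, with $I_1=A$. It gives
$F'\le\max\{\eta,\gcd(\theta,t+r)\}\le\theta$.
On the other hand, $F\le a+r=2t-\theta$.
So equality holds in both. Thus $\theta$ divides $t+r$, $r\le b$, and all non-trivial orbits are even and give disk faces.

If $r=0$, then $J=J_0$, so evenness gives $p=0$. But $B$ is fixed, contrary to our assumption.
So $\theta<t+r\le t+b=2\theta$. Hence $r=b$, $a=3\eta$ and $t=b+2\eta$.
As $g>t$, we have $p>0$.
The black orbits of period two are even, so $p\le b$.
Those of period three contain corresponding points of $J_1$ and $J_2$, so $p=b$.

Since $a\le t$, we have $\eta\le b$.
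The white orbit of the first point of $B$ is
\[
3\eta\ \mapsto\ -\theta\ \mapsto\ b+4\eta\ \mapsto\ 3\eta.
\]
Its second point is in $C$, and its third is in $L$ if $\eta<b$. So $b=\eta$.

Dividing by $\eta$, we get the reduced pattern $(p,a,b,c,s,t)=(1,3,1,3,4,3)$.
It has a black bigon with corners $1$ and $6$.
It has two white curves, one of which is the trigon with corners $Q_0P_3$, $Q_2P_5$, $Q_4P_7$.
In the diagram of $S^3$, the bigon meets the white curves six times in all, and meets the trigon twice.
So it is zero in $H_1(\cW;\Z/2)$, contrary to Lemma \ref{mod2}.
\end{proof}

\section{The case that $p=0$}\label{noloop}

It remains to consider $p=0$ and $a,b,c,d>0$. We show that this is impossible.

Every edge of $G_T$ joins vertices of the same sign, so $G_T$ is disconnected and some face is not a disk.
There are no separating curves, so the color of that face has only one class of disk faces.
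By Lemma \ref{count}, some color has a bigon and has $F\ge t$ disk faces.
Let $u$ be its shift, and let $F'$ be the number of disk faces of the other color.

\begin{lemma}\label{opposite}
The edges of the bigon do not lie in opposite families.
\end{lemma}

\begin{proof}
Suppose that they lie in $A$ and $C$, with $a\ge c$. Put $e=(a-c)/2$.
Then $u=a-e$, and there are $c$ orbits of period two meeting $C$.
If $e>0$, every other orbit contains one of the first $e$ points of $A$, so $F\le a-e<t$.
Hence $e=0$, $B$ and $D$ are fixed, and $F=a=c=t$.

We may take the other shift to be $2t$.
The sets $A\cup D$ and $B\cup C$ are invariant under $\varphi_{2t}$. The return maps on $A$ and $C$ are the rotations of $\Z/t$ by $b$ and $d$.
So $t\le F'\le2\gcd(b,d)$, and $b=d=t/2$.

Divide by $t/2$. In the reduced pattern, one color has two parallel bigons and two curves of length one, and the other has two curves bounding disks.
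Three disjoint, pairwise non-parallel, non-separating curves on $\Sigma$ have sum zero mod $2$.
So the sum of the two curves of length one is homologous to the bigon.
By Lemma \ref{mod2}, the bigon is then homologous to a sum of meridians of the other side, a contradiction.
\end{proof}

\begin{lemma}\label{adjacent}
The edges of the bigon do not lie in adjacent families.
\end{lemma}

\begin{proof}
Suppose that they lie in $A$ and $B$, with $a\ge b$. Then $u=e:=(a-b)/2$.

If this color has only one class of disk faces, then $F=b$, so $a=b=t$.
As in the proof of Lemma \ref{sep}, $F'\le\gcd(c,d)\le t/2$, which is too small.
So the other color has a single class of disk faces.

Put $x=a-e$, $c'=c-e$ and $d'=d+e$, so that $2x+c'+d'=3t$.
Deleting the $b$ orbits of period two through $B$ leaves an exchange of three intervals of sizes $2e,c,d$, with $\eta=e$.
If $e>0$, then $b+e<t\le F$.
So Lemma \ref{three} shows that $c'>0$ and $F\le b+\min\{c',d'\}$. Therefore
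\begin{equation}\label{last}
F'\ge t/2+e+|c'-d'|/2.
\end{equation}

Suppose that a disk face of the other color uses some family twice.
Then $2F'\le t$, so $e=0$, $c=d$, and that family has $t$ edges.
By symmetry $a=b=t$. Equality holds in all the counts, contrary to Lemma \ref{klein}.

So it uses each family at most once, and $F'$ is at most the size of each family used.
The other permutation translates $A,B,C,D$ by
\[
\pm t+x,\quad \pm t-x,\quad \pm t+d',\quad \pm t-c',
\]
with a common sign. The translations of the families used add up to $0$ modulo $3t$.
We go through the possibilities.

\begin{itemize}
\item For $AB$, $AD$, $BC$, $ABC$ and $ABD$, the sums are $\pm2t$, $\pm2t+a-c$, $\pm2t+d-b$, $d'$ and $-c'$. None is zero.
\item For $CD$ and $ABCD$, we get $|c'-d'|\ge t$.
By \eqref{last}, $F'=c=d=t$ and $e=0$. But then $c'=d'$.
\item For $ACD$ and $BCD$, we get $|c'-d'|=x$.
Since $F'\le a=x+e$, \eqref{last} gives $x=t$ and $e=0$. Then $c$ or $d$ exceeds $t$.
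\item For $AC$ and $BD$, we get $\{a+d,b+c\}=\{t,2t\}$.
As $a\ge b$ and $d>0$, this means that $a=d=t$ and $b+c=t$.
Then $F\le b+c'\le t$ and $F'\le\max\{b,c\}<t$, contrary to Lemma \ref{count}. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{propgeneric} and Lemmas \ref{opposite} and \ref{adjacent}, one of $A,B,C,D$ is empty.
By Lemmas \ref{rotation}, \ref{bigontype} and \ref{plus}, either Proposition \ref{propzero} or Proposition \ref{propminus} applies.
Hence $K(\alpha+\varepsilon)$ is an atoroidal Seifert fibered manifold.
\end{proof}

\section{Questions}

\begin{itemize}
\item[(1)] Can a hyperbolic knot in $S^3$ have two integral toroidal slopes at distance three, both of hitting number at least four?
If not, then the conjecture of Eudave-Mu\~{n}oz follows from Theorem \ref{main}.
\item[(2)] Can the method be extended to distance two?
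This would bear on the case where one of the two inner slopes, among four consecutive toroidal slopes, has hitting number two.
\end{itemize}

\end{document}
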